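# A short proof of the characterisation of Hamilton 2-cycles in 4-graphs of codegree above $n/3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Han and Wang proved that a large 4-graph with minimum codegree at least $(1/3+\gamma)n$ has a Hamilton 2-cycle if and only if it avoids the parity obstructions of Garbe and Mycroft. We give a short, self-contained proof in which one construction handles the extremal and non-extremal cases together. The only outside tools are the Cauchy–Schwarz, Markov and Chernoff inequalities. We also reduce the running time of the decision algorithm from $O(n^{13})$ to $O(n^{12})$.

## 1. Introduction

Throughout, $H$ is a 4-graph on a set $V$ of $n$ vertices, where $n$ is even. Its minimum codegree $\delta_3(H)$ is the least number of edges containing a triple. A *path* is a sequence of at least two disjoint pairs of vertices in which any two consecutive pairs form an edge. Its *ends* are its first and last pairs. A *cycle* is a cyclic sequence of this kind, and a *Hamilton 2-cycle* is a cycle covering $V$. A *forest* is a possibly empty family of vertex-disjoint paths. We write $S+x$ for $S\cup\{x\}$.

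We identify a bipartition $\{A,B\}$ of $V$ with the colouring $f:V\to\mathbb F_2$ that is $0$ on $A$ and $1$ on $B$. The *parity* of a set $S$ is $f(S)=\sum_{v\in S}f(v)$. Even pairs are called *connate* and odd pairs *split*. The bipartition is **even-good** if one of the following holds.

* **(E0)** $|A|$ is even or $|A|=|B|$.
* **(E1)** There are two disjoint odd edges.
* **(E2)** Two odd edges intersect in a pair $s$ such that $s$ is split or $|A\setminus s|=|B\setminus s|$.

For a set $X$ of even size, put
$$r(X)=\tfrac12\bigl(|X\cap A|-3|X\cap B|\bigr)\bmod 4,$$
and let $r=r(V)\in\{0,1,2,3\}$. The bipartition is **odd-good** if there is a forest consisting of $r$ even edges, or if $r=3$ and some edge has two vertices in each class.

These are the definitions of Garbe and Mycroft [2] in compressed form. They use $m\equiv n\pmod 8$ and $d\equiv|A|-|B|\pmod4$. Since $r\equiv d-m/2\pmod 4$, their four cases of odd-goodness are exactly $r=0,1,2,3$.

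**Theorem.** *Let $\gamma>0$, let $n$ be even and sufficiently large, and suppose that $\delta_3(H)\ge(1/3+\gamma)n$. Then $H$ has a Hamilton 2-cycle if and only if every bipartition of $V$ is both even-good and odd-good. Moreover, this can be decided in time $O(n^{12})$.*

### Previous results

Rödl, Ruciński and Szemerédi [6] showed that codegree $(1/2+o(1))n$ forces a tight Hamilton cycle, and hence a Hamilton 2-cycle. Garbe and Mycroft [2] proved the characterisation for codegree $(1/2-\varepsilon)n$, with running time $O(n^{25})$, and conjectured that codegree $n/3$ suffices. Gan, Han and Wang [1] proved the theorem above with running time $O(n^{13})$. Theirs is the only earlier proof I know. The exact conjecture is not addressed here.

In the non-extremal case, the proof in [1] uses the weak hypergraph regularity lemma, an almost perfect matching theorem, hypergraph supersaturation, a partition lemma of Han and Treglown, and lattice-based absorption. The even-extremal and odd-extremal cases are then treated separately, using three further spanning-path lemmas.

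### What is new

None of those tools is needed here. There are four simplifications.

1. A single lemma (Lemma 1) shows that in the non-extremal case any two pairs can be connected with either parity of length, and any two vertices can be exchanged. This replaces the partition lemma and the separate arguments for connections and odd cycles.
2. The extremal cases have the same properties within parity classes (Lemmas 2 and 4), so they need no embedding arguments of their own.
3. One identity modulo 4 and one repair step deal with the parity cases (Lemma 3).
4. A direct exchange argument (Lemma 5) replaces the regularity method.

Several ideas are borrowed. Absorbing paths and reservoirs come from [6]. Absorbers that exchange vertices follow [5] and [1], and are related to the reachability method of [3]. Correcting parity with a bounded path comes from [2]. The colouring and the count of classes in Lemma 1 extend arguments used for pairs in [1], and the repair step streamlines the replacement arguments there. Lemma 5 is in the spirit of the covering arguments in [4, 5].

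## 2. Necessity and the algorithm

Fix a bipartition. For a forest or cycle $Q$, let $\sigma(Q)$ be the number of edges joining two consecutive connate pairs minus the number joining two consecutive split pairs. Thus even edges contribute $\pm1$ and odd edges contribute $0$.

For a cycle $C$, the number $\sigma(C)$ equals the number of its connate pairs minus the number of its split pairs. The function $r(\cdot)$ is additive, and it equals $1$ on connate pairs and $-1$ on split pairs. Hence
$$r(V(C))\equiv\sigma(C)\pmod4. \tag{1}$$

**Necessity** (first proved in [2]). Let $C$ be a Hamilton 2-cycle. By (1), $C$ has at least $r$ even edges, unless $r=3$ and some edge joins two split pairs. Any three or fewer edges of $C$ form a forest, so the bipartition is odd-good.

If (E0) fails, then $C$ has both connate and split pairs. Its odd edges are the places where the kind of pair changes. If (E1) also fails, there are exactly two such places and they are consecutive. So one pair $s$ differs in kind from all the others, which gives (E2).

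**The algorithm**, assuming the characterisation. We search for a bipartition $f$ that is not even-good (put $c=0$) or not odd-good (put $c=1$). Call an edge $e$ *irregular* if $f(e)\ne c$. By the definitions, such a bipartition has two properties.

* There are no three disjoint irregular edges, so there are at most $8n^3$ irregular edges.
* No two irregular edges intersect in exactly a split pair.

Both classes are non-empty, since otherwise (E0) holds, $c=1$, and all edges are irregular.

Fix any vertex $u$. Some pair $uv$ is split. The pairs $xy$ for which $uvxy$ is an irregular edge pairwise intersect, so they all meet some 2-set $Z$. Consider the graph on $V\setminus(Z\cup\{u,v\})$ joining $x$ to $y$ when $uvxy\in E(H)$. Its minimum degree exceeds $n/3$, so it has at most two components. All its edges satisfy $f(x)+f(y)=c+1$. Thus each choice of $(c,v,Z)$ leaves at most $2^6$ candidates for $f$, which can be listed in time $O(n^2)$.

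There are $O(n^3)$ candidates in all. Discard those with more than $8n^3$ irregular edges. Test each remaining one in time $O(n^9)$ by inspecting all sets of at most three irregular edges. The total time is $O(n^{12})$.

## 3. The dichotomy

It remains to prove sufficiency. Suppose it fails for some $\gamma$, necessarily less than $2/3$. Take a sequence of counterexamples $H$ with $n\to\infty$.

All asymptotic notation refers to this sequence, and all estimates are uniform over the vertices and sets concerned. *Almost all* means all but an $o(1)$ proportion. A function is *almost constant* if it takes one value on almost all of its domain.

Call the sequence **extremal** if, along some subsequence, there are $c\in\mathbb F_2$ and colourings $f:V\to\mathbb F_2$ such that both colour classes have size $\Omega(n)$ and $f(e)=c$ for all but $o(n^4)$ edges $e$.

Call two disjoint sets *adjacent* if their union is an edge. By the codegree condition, for $i\in\{1,2,3\}$ every $i$-set is adjacent to a proportion at least $1/3+\gamma-o(1)$ of the $(4-i)$-sets. A *walk* is a sequence of sets in which consecutive sets are adjacent.

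**Lemma 1.** *Suppose the sequence is not extremal, and let $i\in\{1,2\}$. Then any two $i$-sets $s,t$ are joined by $\Omega(n^{12-i})$ walks $s\,z_1\,y_1\,z_2\,y_2\,z_3\,t$.*

*Proof.* Otherwise, pass to a subsequence in which some $s,t$ are joined by $o(n^{12-i})$ such walks. Below, $y$ denotes an $i$-set and $z$ a $(4-i)$-set. Densities are taken among all sets of the relevant size.

*Step 1: a sparse cut.* Let $d(y,y')$ be the density of the common neighbourhood of $y$ and $y'$. Put
$$X=\{y:d(s,y)\ge\gamma/10\},\qquad Y=\{y:d(t,y)\ge\gamma/10\}.$$
Let $d_X(z)$ and $d_Y(z)$ be the densities of the sets of neighbours of $z$ in $X$ and in $Y$. Counting walks with $y_1\in X$ and $y_2\in Y$ gives $\mathbb E_z[d_X(z)d_Y(z)]=o(1)$. Therefore
$$\mathbb E_z\min\{d_X(z),d_Y(z)\}=o(1). \tag{2}$$
By the degree bound, it follows that $X\cap Y$ has density $o(1)$.

Let $\mathcal Z$ be any family of $(4-i)$-sets of density at least $\gamma/2$. The neighbours in $\mathcal Z$ of a random $y$ have expected density at least $\gamma/6$. So they have density at least $\gamma/10$ with probability at least $\gamma/15$. Applied to the neighbourhoods of $s$ and of $t$, this shows that $X$ and $Y$ have density at least $\gamma/15$. Applied to their common neighbourhood, it shows that $d(s,t)<\gamma/2$, because $X\cap Y$ is small. For every $y$, inclusion–exclusion gives
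$$d(s,t)+d(s,y)+d(t,y)\ge3\gamma-o(1),$$
so $y\in X\cup Y$.

Let $g$ be the indicator function of $X$. Let $h(z)=1$ if $d_X(z)\ge d_Y(z)$, and $h(z)=0$ otherwise. We regard both functions as $\mathbb F_2$-valued. Call an edge *faulty* if it can be written as $y\cup z$ with $g(y)\ne h(z)$. By (2), only $o(n^4)$ edges are faulty.

*Step 2: there is no room for three classes.* Take an $(i-1)$-set $a$ and a disjoint $(3-i)$-set $b$, so that $a\cup b$ is a pair. For vertices $x\notin a\cup b$, put
$$g_a(x)=g(a+x),\qquad h_b(x)=h(b+x),\qquad V_{jk}=\{x:g_a(x)=j,\ h_b(x)=k\}.$$
Call $x$ *reliable* if the triple $a\cup b\cup\{x\}$ lies in fewer than $\gamma n$ faulty edges. For almost all $(a,b)$, almost all $x$ are reliable. Fix such $a,b$.

If $x\in V_{jk}$ and $a\cup b\cup\{x,x'\}$ is a non-faulty edge, then $x'\in V_{kj}$. So if $V_{jk}$ contains a reliable vertex, then $|V_{kj}|>n/3$. In that case $V_{kj}$ also contains a reliable vertex, and so $|V_{jk}|>n/3$.

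If reliable vertices occurred both in $V_{01}\cup V_{10}$ and in $V_{00}\cup V_{11}$, we would have three disjoint sets larger than $n/3$. Hence $g_a+h_b$ is almost constant.

*Step 3: the cut comes from a vertex colouring.* Fix $a^*$ such that $g_{a^*}+h_b$ is almost constant for almost all $b$. Let $f=g_{a^*}$, extended arbitrarily to $V$. Then $f+h_b$ is almost constant for almost all $b$. By Step 2, $f+g_a$ is then almost constant for almost all $a$.

Consequently, resampling one vertex of a random set $z$ changes $h(z)+f(z)$ with probability $o(1)$. Resampling all its vertices in turn shows that $h(z)+f(z)$ is almost constant. The same holds for $g(y)+f(y)$.

Since $g(y)=h(z)$ on non-faulty edges $y\cup z$, all but $o(n^4)$ edges have the same parity under $f$. Both colour classes have size $\Omega(n)$, since otherwise $g$ would be almost constant along a subsequence, contrary to Step 1. So the sequence is extremal, a contradiction. ∎

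## 4. A common setting

If the sequence is not extremal, put $f\equiv0$ and $c=0$. If it is extremal, pass to a subsequence with $f$ and $c$ as in the definition. In both cases, call an edge $e$ *regular* if $f(e)=c$, and *irregular* otherwise. A path is *regular* if all its edges are. Let $\operatorname{irr}(S)$ be the number of irregular edges containing $S$. A triple is *mixed* if it meets both $A$ and $B$.

**In the extremal case** we may assume the following.

* **(a)** $n/3\le|A|,|B|\le2n/3$.
* **(b)** If triples $T,T'$ have the same parity, then at least $2\gamma n-\operatorname{irr}(T)-\operatorname{irr}(T')$ vertices form a regular edge with both.
* **(c)** Every vertex forms a regular edge with $\Omega(n^3)$ mixed triples.

Indeed, the vertices completing a triple $T$ to a regular edge all have colour $c+f(T)$. Each parity is taken by $\Omega(n^3)$ triples, and hence by one with $\operatorname{irr}(T)=o(n)$. This proves (a). Then (b) follows by inclusion–exclusion inside a class of size at most $2n/3$.

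For (c), note that every vertex $v$ forms an edge with $\Omega(n^3)$ mixed triples. Simultaneously recolour every $v$ for which most of these edges are irregular. Only $o(n)$ vertices are recoloured, so only $o(n^3)$ triples are affected, and (c) now holds. There are still $o(n^4)$ irregular edges, so the proofs of (a) and (b) still apply.

**In both cases**, choose $\varepsilon=\varepsilon(n)\to0$ such that $\varepsilon n\to\infty$ and there are at most $\varepsilon^2n^4$ irregular edges. A vertex $v$ is *typical* if $\operatorname{irr}(v)\le\varepsilon n^3$. A pair $p$ is *typical* if $\operatorname{irr}(p)\le\varepsilon n^2$. At most $4\varepsilon n$ vertices and $6\varepsilon n^2$ pairs are atypical.

**Lemma 2 (connecting).** *There is a constant $\mu>0$ with the following property. Let $p,q$ be disjoint typical pairs, of the same parity if $c=0$, and let $Z$ be a set of at most $\mu n$ vertices. Then there is a regular path from $p$ to $q$ with at most six inner pairs, all disjoint from $Z$. If $c=0$, we may prescribe whether the number of inner pairs is odd or even.*

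*Proof.* First suppose $f(p)=f(q)$. In the non-extremal case, Lemma 1 gives $\Omega(n^{10})$ walks with five inner pairs. In the extremal case, summing (b) over $T=p+x$ and $T'=q+x$ gives $\Omega(n^2)$ regular paths with one inner pair. In either case, only a proportion $O(\mu)+o(1)$ of these repeat a vertex or have an inner pair meeting $Z$. For small $\mu$ we obtain a path with an odd number of inner pairs.

Now suppose $f(p)+c=f(q)$. Step from $p$ along a regular edge to a typical pair disjoint from $Z\cup q$. Connect that pair to $q$ as above, avoiding $Z\cup p$. This gives an even number of inner pairs. ∎

## 5. Correcting the parity

For $\kappa\in\mathbb F_2$, call a typical pair a *port* if its parity is $\kappa$ or $\kappa+c$. The next lemma is the only place where goodness is used.

**Lemma 3.** *There are $\kappa\in\mathbb F_2$ and a forest $F$ with $O(1)$ vertices, all of whose ends are ports, such that one of the following holds.*

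* **(I)** *$c=0$, $\kappa=0$, and $|A\setminus V(F)|$ and $|B\setminus V(F)|$ are even.*
* **(II)** *$c=0$, $\kappa=1$, and $|A\setminus V(F)|=|B\setminus V(F)|$.*
* **(III)** *$c=1$, $\kappa=0$, and $\sigma(F)\equiv r\pmod4$.*

*Proof.* If $c=0$ and (E0) holds, take $F$ empty. This covers the non-extremal case, so we may now use (a)–(c).

Call a pair *strong* if it lies in at least $7\varepsilon n^2$ regular edges, and *weak* otherwise. Weak pairs are atypical, so there are $o(n^2)$ of them. A strong pair forms a regular edge with at least $\varepsilon n^2$ typical pairs, and hence with one avoiding any given bounded set.

**Claim.** *If a weak pair $p$ is disjoint from a bounded set $Z$, then there is an irregular edge $q\cup q'$ disjoint from $Z$, with $q,q'$ strong and $f(q)=f(p)$.*

Only $o(n)$ vertices lie in more than $n/4$ weak pairs. So there is a weak pair $uv$, disjoint from $Z$, such that $v$ lies in at most $n/4$ weak pairs. Indeed, if $p$ is not such a pair, take $u\in p$ and choose $v$ among its more than $n/4$ weak partners.

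By (c), $u$ lies in $\Omega(n^3)$ regular edges that contain a pair $ux$ of parity $f(p)$. Weak pairs $ux$ account for only $o(n^3)$ of these edges, so $\Omega(n)$ pairs $ux$ of this parity are strong. Since $uv$ is weak, for all but $o(n)$ vertices $x$ the triple $uvx$ lies in at most $\gamma n$ regular edges. Choose $x\notin Z+v$ with both properties. Then at least $n/3$ vertices $y$ make $uvxy$ an irregular edge. For one of them, $y\notin Z$ and $vy$ is strong. Taking $q=ux$ and $q'=vy$ proves the claim.

We can now *repair* any forest of at most three irregular edges. While it has a weak end $p$, delete $p$ from its path, discarding the path if no edge remains. Then use the claim to add a new one-edge path $qq'$, disjoint from the rest. Each step replaces an original edge, so this process stops. Finally, extend every end by one regular edge to a new typical pair.

*Case $c=1$.* We first find a forest of at most three even edges with $\sigma\equiv r$. If $r=3$ and some edge has two vertices in each class, write that edge as two split pairs, so that $\sigma=-1$. Otherwise, odd-goodness gives a forest of $r$ even edges. Write each of its one-edge paths as two connate pairs. Then either all its pairs are connate and $\sigma=r$, or $r=2$ and it is a path of three split pairs with $\sigma=-2$. Repairing this forest preserves $\sigma$ and gives (III).

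*Case $c=0$.* As (E0) fails, $|A|$ and $|B|$ are odd. Repair the forest of two odd edges given by (E1) or (E2).

If the result is one path, then no edge was replaced. The path has five pairs, with the pair $s$ from (E2) in the middle and the other four of the opposite parity. This gives (I) if $s$ is split, and (II) otherwise.

If the result is two paths, each consists of two connate pairs followed by two split pairs. Join their split ends by Lemma 2, using an odd number of inner pairs. The resulting path has connate ends and an odd number of split pairs, which gives (I). ∎

Fix $\kappa$ and $F$, and pass to a subsequence on which the same alternative always holds. If $c=0$, every pair on a regular path starting at a port has parity $\kappa$.

## 6. Absorbing and covering

Call a 4-set *admissible* if it is the union of a pair of parity $\kappa$ and a pair of parity $\kappa+c$.

An *absorber* for a 4-set $S$ is a forest of thirteen regular paths, disjoint from $S$, with the following properties. All its ends are ports. One path has two pairs and the other twelve have three pairs each. The paths can be replaced by disjoint paths with the same respective ends that cover exactly the original vertices together with $S$. We record an absorber as a 76-tuple of vertices, listed path by path.

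**Lemma 4 (absorbing).** *Every admissible set has $\Omega(n^{76})$ absorbers.*

*Proof.* A *chain* from $v$ to $w$ consists of vertices $v=u_0,u_1,u_2,u_3=w$, together with a vertex $z_j$ and ports $p_j,q_j$ for $j=1,2,3$. We require each of the triples $p_j+z_j$ and $q_j+z_j$ to form a regular edge with each of $u_{j-1}$ and $u_j$.

We claim that if $f(v)=f(w)$, there are $\Omega(n^{17})$ chains from $v$ to $w$. It suffices to find $\Omega(n^{11})$ choices of everything except the $q_j$. Indeed, Cauchy–Schwarz over the $n^5$ choices of $(u_1,u_2,z_1,z_2,z_3)$ then gives $\Omega(n^{22}/n^5)$ chains.

In the non-extremal case, Lemma 1 with $i=1$ supplies these choices.

In the extremal case, a mixed triple contains pairs of both parities, so all but $o(n^3)$ mixed triples contain a port. By (c) and the codegree condition, there are $\Omega(n^4)$ choices of $(p_1,z_1,u_1)$, even after we discard the $o(n^4)$ choices involving an irregular edge or an atypical $u_1$. The same holds for $(p_3,z_3,u_2)$. The vertices $u_1,u_2$ are typical and both have colour $f(v)$. Summing (b) over $T=u_1xy$ and $T'=u_2xy$, with $x\in A$ and $y\in B$, gives $\Omega(n^3)$ choices of $(p_2,z_2)$. This proves the claim.

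Now let $S=\{v_1,v_2,v_3,v_4\}$, where $v_1v_2$ has parity $\kappa$ and $v_3v_4$ has parity $\kappa+c$. There are $\Omega(n^4)$ edges $w_1w_2w_3w_4$ such that $f(w_i)=f(v_i)$ for all $i$ and both $a=w_1w_2$ and $b=w_3w_4$ are ports. To see this, choose $w_1,w_2,w_3$ of the required colours and complete them to an edge. Discard the $o(n^4)$ choices that are irregular or contain an atypical pair. Regularity forces the colour of $w_4$.

These choices $(a,b)$ form a bipartite graph of positive density on ports. By Cauchy–Schwarz twice, there are $\Omega(n^8)$ choices of $(a,b,a',b')$ in which both $a,a'$ are joined to both $b,b'$. For each one, choose a chain from $v_i$ to $w_i$ for every $i$. This gives $\Omega(n^{8+4\cdot17})=\Omega(n^{76})$ configurations. In all but $O(n^{75})$ of them, the 76 chosen vertices are distinct and lie outside $S$.

The path $a'b'$ and the twelve paths $p_j\,(z_ju_j)\,q_j$ then form an absorber. They can be replaced by $a'\,b\,a\,b'$ and the twelve paths $p_j\,(z_ju_{j-1})\,q_j$. ∎

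For the next lemma, fix $V'\subseteq V$. Let $G$ be the graph on the ports inside $V'$ in which two ports are joined if they form a regular edge. A *$G$-path* is a path of $H$ whose consecutive pairs are joined in $G$. For a port $p\subseteq V'$ and a vertex $z\in V'\setminus p$, let
$$N(p,z)=\{x: p\text{ is joined to }zx\text{ in }G\}.$$
Call $(p,z)$ *rich* if $|N(p,z)|\ge0.3n$.

**Lemma 5 (covering).** *There are $o(n)$ vertex-disjoint $G$-paths such that the set $U$ of uncovered vertices of $V'$ contains only $o(n^3)$ rich choices $(p,z)$.*

*Proof.* It suffices to obtain the bounds $n/t$ and $n^3/t$ for every fixed positive integer $t$ and all large $n$.

Choose disjoint $G$-paths, each with at least $4t$ vertices, covering as many vertices as possible. There are at most $n/t$ of them. By cutting long paths, we may assume each has fewer than $8t$ vertices. Divide the uncovered set $U$ into sets of size $4t$ and a remainder of size less than $4t$. Call these $4t$-sets, and the vertex sets of the paths, *blocks*.

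Suppose $U$ contains more than $n^3/t$ rich choices $(p,z)$. For each of them, at least $0.29n$ vertices of $N(p,z)$ lie in blocks. So for some block $Q$, the average of $|N(p,z)\cap Q|$ over these choices is at least $0.29|Q|$. Hence a proportion at least $0.04$ of them satisfy $|N(p,z)\cap Q|>|Q|/4$. Since $Q$ has fewer than $2^{8t}$ subsets, there is a set $\{x_1,\dots,x_k\}\subseteq Q$, with $4k>|Q|$, that lies in $N(p,z)$ for at least $\eta n^3$ of these choices. Here $\eta=\eta(t)>0$.

View these choices as the edges of a bipartite graph between pairs $p$ and vertices $z$. Repeatedly delete pairs of degree less than $\eta n/2$ and vertices of degree less than $\eta n^2/2$. Fewer than $\eta n^3$ edges are lost, so a non-empty graph remains. In it we greedily find a path $p_1z_1p_2z_2\cdots p_kz_k$ whose terms are mutually disjoint and avoid $Q$. Then
$$p_1\,(z_1x_1)\,p_2\,(z_2x_2)\cdots p_k\,(z_kx_k)$$
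is a $G$-path inside $U\cup Q$ with $4k>|Q|\ge4t$ vertices. Add it to the family, removing the path on $Q$ if there is one. More vertices are now covered, a contradiction. ∎

## 7. Building the Hamilton cycle

We use Chernoff's inequality in the following form. For $0<\delta\le1$, a binomial variable with mean $M$ differs from $M$ by more than $\delta M$ with probability at most $2e^{-\delta^2M/3}$.

**Step 1: an absorbing path.** By Lemma 4, there is a constant $\lambda>0$ such that every admissible set has at least $\lambda n^{76}$ absorbers disjoint from $F$. Let $\beta>0$ be a sufficiently small constant, and put $\xi=\lambda\beta/4\le1/100$.

Choose $\lfloor\beta n\rfloor$ tuples from $V^{76}$ independently and uniformly. By Chernoff's inequality and a union bound, with probability $1-o(1)$ they include at least $2\xi n$ of these absorbers for every admissible set. By Markov's inequality, with probability at least $1/2$ at most $76^2\beta^2n\le\xi n$ pairs of chosen tuples intersect. Fix a choice with both properties.

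Delete one tuple from each intersecting pair, and delete all tuples that meet $F$ or are not absorbers. The remaining absorbers are disjoint, and every admissible set has at least $\xi n$ of them. Use Lemma 2 repeatedly to join all their paths, and the paths of $F$, into one path $P$. This uses $O(\beta n)$ vertices. So for small $\beta$ it is possible, with
$$|V(P)|\le\min\{\mu/2,\,1/100\}\,n.$$

**Step 2: a reservoir.** By Lemma 2, any two disjoint ports are joined by $\Omega(n)$ regular paths with at most six inner pairs, whose interiors are disjoint from one another and from $P$. If $c=0$, this holds for each parity of the number of inner pairs.

Put each vertex outside $P$ into a set $R$ independently with probability $\xi$. By Chernoff's inequality and a union bound, we may fix $R$ so that it contains $\Omega(n)$ interiors from each of these families, and
$$|R\cap A|=\xi|A\setminus V(P)|+o(n),\qquad |R\cap B|=\xi|B\setminus V(P)|+o(n). \tag{3}$$

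**Step 3: an almost spanning cycle.** Apply Lemma 5 to $V'=V\setminus(V(P)\cup R)$. We claim that $|U|=o(n)$.

Every triple has more than $0.31n$ completions in $V'$, and only $o(n^4)$ edges are irregular or contain an atypical pair. Hence all but $o(n^3)$ choices of a port $p\subseteq U$ and a vertex $z\in U\setminus p$ are rich.

Suppose $|U|=\Omega(n)$ along a subsequence. Then $U$ contains $\Omega(n^2)$ pairs of parity $\kappa$. For $\kappa=0$ this is clear. For $\kappa=1$, all pairs used outside $F$ are split, so (II) and (3) give $|U\cap A|=|U\cap B|+o(n)$. Almost all these pairs are ports, so $U$ contains $\Omega(n^3)$ rich choices. This contradicts Lemma 5 and proves the claim.

Join $P$ and the $o(n)$ covering paths into a cycle $C$, using connecting paths with interiors in $R$. Only $o(n)$ vertices of $R$ are ever used, so a connection is always available. The leftover set $W=V\setminus V(C)$ differs from $R$ in $o(n)$ vertices. If $c=0$, choose the parity of the last connection so that $4$ divides $|W|$.

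**Step 4: absorption.** We partition $W$ into admissible sets. Put $x=|W\cap A|$ and $y=|W\cap B|$.

* In case (I), all pairs of $C$ outside $F$ are connate, so $x$ and $y$ are even. Divide $W$ into connate pairs and group them in twos.
* In case (II), all pairs of $C$ outside $F$ are split, so $x=y$. Divide $W$ into split pairs and group them in twos.
* In case (III), all edges of $C$ outside $F$ are odd, so $\sigma(C)=\sigma(F)\equiv r\pmod 4$. By (1), $r(W)=0$, which means $x\equiv3y\pmod8$. By (a), (3) and $|V(P)|\le n/100$, we have $y/3<x<3y$. Thus $(3x-y)/8$ and $(3y-x)/8$ are positive integers. Divide $W$ into $(3x-y)/8$ odd 4-sets with three vertices in $A$, and $(3y-x)/8$ odd 4-sets with three vertices in $B$.

There are $|W|/4\le\xi n$ sets in the partition, so we can assign them distinct absorbers in $P$. Each replacement preserves the ends of the replaced paths. Making all the replacements therefore turns $C$ into a Hamilton 2-cycle.

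This contradicts the choice of $H$ and proves the theorem. ∎
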